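\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cH{{\cal H}}
\def\cV{{\cal V}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\hT{\widehat T}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Central Limit Theorems for Supercritical Branching Markov Processes in Arbitrary and Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a spatial central limit theorem for supercritical branching Markov processes that makes no use of eigenvalues. The reproduction may be non-local, non-symmetric and time-dependent, with no stationarity or regularity in time. The centering is the orthogonal projection onto a finite-dimensional space of martingale limits, and the limit is non-degenerate for every nonzero test function. Under a third moment condition we also approximate the fluctuations almost surely by a Gaussian sequence. In a stationary ergodic environment we obtain the Kesten--Stigum trichotomy, with Lyapunov exponents in place of eigenvalues. The critical case then behaves in a new way: the usual polynomial correction becomes the exponential of a reflected Brownian motion, and the fluctuations age according to an arcsine law.
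\end{abstract}

\section{Introduction}

The fluctuations of a supercritical branching process depend on how fast the types mix compared with how fast the population grows. For finitely many types, Kesten and Stigum \cite{KS} and Athreya \cite{At} found three regimes; see also \cite{AH,Ja}. Adamczak and Mi\l o\'s \cite{AM} found the same regimes for branching Ornstein--Uhlenbeck (OU) processes. Ren, Song and Zhang \cite{RSZ} established them, with non-degenerate limits, for a large class of symmetric motions with space-dependent branching. In their results, an eigenfunction of the mean semigroup that grows faster than the square root of the population gives a convergent martingale, whose limit must be subtracted. One that grows at exactly this rate gives Gaussian fluctuations with an extra factor $t^{1/2}$. The others give Gaussian fluctuations of the classical size. Later work covers non-symmetric motions \cite{RSZ2}, non-local branching \cite{DH}, occupation times \cite{Ya} and Crump--Mode--Jagers processes \cite{IKM,KKM}. In all of these results the dynamics are constant in time, and the centering and normalization are read off from spectral data.

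In a changing environment there are no such data. Laws of large numbers are known in this case \cite{Co,BCN,DHKP}, including a Kesten--Stigum theorem in random environment due to Grama, Liu and Pin \cite{GLP}. There are also central limit theorems for a single type; see, for instance, \cite{WGL}. We know of no counterpart of the three regimes in a random or general varying environment, even for two types.

In this paper we show that Gaussian fluctuations do not depend on any spectral structure. The only obstruction to a Gaussian limit is the randomness of the first generations. Any part of this randomness that survives normalization defines a square integrable additive martingale. Projecting out the limits of all such martingales therefore removes the obstruction in every environment at once. The idea of projecting onto the remote part of a process comes from Wold's decomposition. We combine it with an inequality of Doeblin--Fortet type and with a martingale central limit theorem, a tool used in this subject in \cite{Ja}.

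\subsection{Branching Markov process}

Let $E$ be a set with a countably generated $\sigma$-field and a $\sigma$-finite measure $\mu$. We write $L^q=L^q(E,\mu)$, with norm $\|\cdot\|_q$. The process starts from a nonzero finite point measure $X_0=\nu$. For $k\ge1$, a particle of generation $k-1$ at $x$ is replaced, independently of everything else, by a finite point measure $Z$ with law $\P_{k,x}$. The resulting point measure is $X_k$. Put
$$
T_kg(x)=\E_{k,x}\langle g,Z\rangle,\qquad V_kg(x)={\rm Var}_{k,x}\langle g,Z\rangle,\qquad T_{k,n}=T_{k+1}\cdots T_n .
$$
We assume the following throughout.
\begin{description}
\item[(a)] $T_k$ has a kernel $t_k(x,y)$ with respect to $\mu$. There are strictly positive finite functions $p$ on $E\times E$, $b\in L^2\cap L^4$ and $\phi\in L^2$, and numbers $c_0,m_k>0$, such that
$$
m_kp(x,y)\le t_k(x,y)\le m_kb(x)b(y),\qquad T_k\phi\ge c_0m_k\phi .
$$
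\item[(b)] There are a strictly positive function $\kappa$ and numbers $K_k\ge\max(m_k,1/m_k)$ such that, whenever the right side is finite,
$$
K_k^{-1}\kappa(x)T_k(g^2)(x)\le V_kg(x)\le \E_{k,x}\langle g,Z\rangle^2\le K_kT_k(g^2)(x).
$$
\end{description}
The mean size of generation $k$ is measured by $N_k=\E\langle\phi,X_k\rangle$. We assume that $X$ is supercritical in one of the following two senses.
\begin{description}
\item[(c1)] The $K_k$ are bounded, $\sum_k1/N_k<\infty$, and for each $x$ the laws of $Z(E)^2$ under $\P_{k,x}$, $k\ge1$, are uniformly integrable.
\item[(c2)] $\liminf k^{-1}\log N_k>0$ and $\E_{k,x}\langle|g|,Z\rangle^3\le K_kT_k(|g|^3)(x)$. Moreover, there is $L$ such that for every $\eta>0$,
$$
K_{k+j}N_{k+j}/N_k\le C_\eta e^{\eta k+Lj},\qquad k,j\ge0,\ k+j\ge1 .
$$
\end{description}
Condition (c1) needs only second moments and allows polynomial growth. Condition (c2) allows unbounded environments. Its last requirement holds if the $K_k$ are bounded, and also if $\log K_k=o(k)$ and $k^{-1}\log N_k$ converges.

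\begin{example}{\rm
Let $E$ be finite. Then (a) is the Furstenberg--Kesten condition that the entries of each mean matrix lie within a fixed factor of one another. Condition (b) holds, for suitable $K_k$, when the offspring vectors have finite non-singular covariance matrices.}
\end{example}

\begin{example}\label{ex:cont}{\rm
Let $\xi$ be a spatial motion as in \cite{RSZ}. That is, $\xi$ is a $\mu$-symmetric Hunt process with continuous strictly positive densities $p_t(x,y)$, and $x\mapsto p_t(x,x)$ is in $L^1$ for all $t>0$ and in $L^2$ for some $t=t_0$. Let $\phi$ be its ground state. Particles move as $\xi$ and branch at a bounded rate $\beta(t,x)$ with offspring law $(p_n(t,x))_{n\ge0}$. The dependence on $(t,x)$ need only be measurable. Suppose that:
\begin{itemize}
\item the offspring laws are stochastically dominated by one law with finite variance, or are independent of $t$ with bounded second moments;
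\item $\beta(t,x)(1-p_1(t,x))\ge\beta_0(x)$, where $\beta_0\ge0$ is not $\mu$-a.e.\ zero;
\item $\int_0^\infty dt/\E\langle\phi,X_t\rangle<\infty$.
\end{itemize}
We check in Section \ref{s:cont} that (a), (b) and (c1) hold along every time grid with steps in $[t_0,2t_0]$. Every process considered in \cite{RSZ} is of this kind.}
\end{example}

\subsection{Martingales and centering}

Call $h=(h_k)_{k\ge0}\subset L^2$ \emph{harmonic} if $h_{k-1}=T_kh_k$ for all $k\ge1$ and $\|h_k\|_2$ grows at most exponentially. Then $\langle h_k,X_k\rangle$ is a martingale. Define
$$
\cH=\Big\{\lim_{k\to\infty}\langle h_k,X_k\rangle:\ h\mbox{ harmonic},\ \sup_k\E\langle h_k,X_k\rangle^2<\infty\Big\}.
$$
We will see that $\cH$ is finite-dimensional. It contains $W=\lim\langle\phi,X_k\rangle/N_k$, where the limit exists in $L^2(\P)$ and has mean one. Let $\Pi$ be the orthogonal projection of $L^2(\P)$ onto $\cH$, and write $\|\cdot\|_\P$ for the norm of $L^2(\P)$. For $f\in L^2\cap L^4$ put
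$$
R_n=\langle f,X_n\rangle-\Pi\langle f,X_n\rangle,\qquad \sigma_n=\|R_n\|_\P .
$$
Below, $G$ is a standard normal variable independent of everything else. We say that $\xi_n\to\sqrt WG$ \emph{stably} if $\E[\zeta e^{i\theta\xi_n}]\to\E[\zeta e^{-\theta^2W/2}]$ for all real $\theta$ and all bounded functionals $\zeta$ of the process.

\subsection{Main results}

\subsubsection{Arbitrary environments}

\begin{thrm}\label{T:main}
The space $\cH$ is finite-dimensional. Let $f\in L^2\cap L^4$ be nonzero. Then $\sigma_n^2\ge cN_n$ for some $c>0$ under {\rm(c1)}, and $\sigma_n^2\ge N_ne^{-o(n)}$ under {\rm(c2)}. In both cases $R_n/\sigma_n\to\sqrt WG$ stably. In particular, under $\P(\,\cdot\mid W>0)$,
$$
\left(\frac{\langle\phi,X_n\rangle}{N_n},\ \frac{\sqrt{N_n}}{\sigma_n}\,\frac{R_n}{\sqrt{\langle\phi,X_n\rangle}}\right)\stackrel d\to(W^*,G),
$$
where $W^*$ has the law of $W$ given $W>0$.
\end{thrm}

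The same is true of functionals that involve many generations.

\begin{thrm}\label{T:lin}Let $\cV$ be a finite-dimensional subspace of $L^2\cap L^4$. Let $Y_n=\sum_{k\ge1}\langle f_{n,k},X_k\rangle$ be finite sums with $f_{n,k}\in\cV$, and suppose $s_n=\|Y_n-\Pi Y_n\|_\P>0$. If $f_{n,k}/s_n\to0$ for each fixed $k$, then $(Y_n-\Pi Y_n)/s_n\to\sqrt WG$ stably.
\end{thrm}

This covers occupation times. By the Cram\'er--Wold device it also gives joint asymptotic normality, with the exact correlations, for finitely many test functions and times tending to infinity.

Under (c2) the approximation holds along almost every trajectory.

\begin{thrm}\label{T:as}
Assume {\rm(c2)} and let $f\in L^2\cap L^4$ be nonzero. On an extension of the probability space there is a centered Gaussian sequence $(G_n)$ with $\E G_nG_{n'}={\rm Cov}(R_n,R_{n'})/(\sigma_n\sigma_{n'})$ such that
$$
R_n/\sigma_n-\sqrt W\,G_n\to0\quad\mbox{almost surely.}
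$$
\end{thrm}

\begin{cor}\label{C:cont}
In Example \ref{ex:cont}, Theorem \ref{T:main} holds as $t\to\infty$ through the reals, with $\cH$ defined by the solutions of $h_s=T_{s,t}h_t$.
\end{cor}

\begin{example}\label{ex:OU}{\rm
Let $\xi$ be the OU process on $\mathbb R$ with drift $-x$, started at $0$. Let the branching be binary at a rate $\beta(t)\in[1,3]$, and take $f(x)=x$. Put $B(t)=\int_0^t\beta(s)ds$ and $J(t)=\int_0^te^{2s-B(s)}ds$, and suppose $J(\infty)=\infty$. Expanding in Hermite polynomials and using Lemma \ref{L:coer} below, we find that $\cH=\mathbb RW$, that $R_t=\langle f,X_t\rangle$ by symmetry, and that
$$
\sigma_t^2\asymp e^{2B(t)-2t}J(t).
$$
For $\beta(t)=2+1/(1+t)$ this gives $\sigma_t^2\asymp N_t\,t\log t$. If $\beta$ alternates between $1$ and $3$ on intervals whose lengths grow fast enough, then $\sigma_t$ oscillates between $N_t^{1/2+o(1)}$ and $N_t^{2/3+o(1)}$. The limit is Gaussian at all times, although for $\beta\equiv3$ the fluctuations of order $N_t^{2/3}$ are not Gaussian \cite{AM}.}
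\end{example}

\subsubsection{Stationary random environments}

Let $\vartheta$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,Q)$. For $k\in\mathbb Z$, let the laws $\P_{k,x}$ be a fixed measurable function of $\vartheta^k\omega$ and $x$. Assume (a) and (b) with nonrandom $p,b,\phi,c_0,\kappa$ and with
$$
m_k=m(\vartheta^k\omega),\qquad K_k=K(\vartheta^k\omega),\qquad \int\log K\,dQ<\infty.
$$
Assume also the third moment bound in (c2), or else the boundedness and uniform integrability in (c1). The objects $\P$, $N_n$, $\cH$ and $\sigma_n$ now refer to a given $\omega$.

Let $\gamma_1\ge\gamma_2\ge\cdots$ be the Lyapunov exponents of the compact operators $T_{0,n}$ on $L^2$, listed with multiplicity, and assume $\gamma_1>0$. By Lemma \ref{L:mean} below, $n^{-1}\log N_n\to\gamma_1$. So (c1) or (c2) holds, and Theorem \ref{T:main} applies, for $Q$-a.e.\ $\omega$.

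The Oseledets splitting, recalled in Section \ref{s:re}, gives
$$
L^2=E_n^+\oplus E_n^0\oplus E_n^-,\qquad f=f_n^++f_n^0+f_n^- ,
$$
according as $2\gamma_j>\gamma_1$, $2\gamma_j=\gamma_1$ or $2\gamma_j<\gamma_1$. The operator $T_{n,k}$ maps $E_k^+$ bijectively onto $E_n^+$, and likewise for $E^0$. We denote the inverse by $T_{n,k}^{-1}$. Put
$$
C_n=\lim_{k\to\infty}\langle T_{n,k}^{-1}f_n^+,X_k\rangle .
$$

\begin{thrm}\label{T:re}
For $Q$-a.e.\ $\omega$, the space $\cH$ consists of the limits of the martingales $\langle h_k,X_k\rangle$ with $h_k\in E_k^+$. Its dimension is $\#\{j:2\gamma_j>\gamma_1\}$. For nonzero $f\in L^2\cap L^4$ the following limits hold in $Q$-probability.
\begin{description}
\item{(1)} $\|C_n-\Pi\langle f,X_n\rangle\|_\P/\sigma_n\to0$ and $n^{-1}\log(\sigma_n^2/N_n)\to0$.
\item{(2)} There is a finite random variable $\Sigma$, positive on $\{f_0^0=0\}$, such that
$$
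{\bf 1}_{\{f_n^0=0\}}\big(\sigma_n^2/N_n-\Sigma^2\circ\vartheta^n\big)\to0 .
$$
It is given by \eqref{e:Sigma}.
\item{(3)} ${\bf 1}_{\{f_n^0\ne0\}}N_n/\sigma_n^2\to0$.
\end{description}
\end{thrm}

In a constant environment, $C_n$ is the centering used in \cite{RSZ}, and (2) and (3) correspond to the two normalizations found there.

\subsubsection{The critical case in a random environment}

Suppose that $\dim E_0^0=1$. Let $u_k\in E_k^0$ satisfy $u_{k-1}=T_ku_k$ and $\|u_0\|_2=1$. Put
$$
M_k=\langle u_k,X_k\rangle,\qquad U_0=0,\qquad U_k=-\log\E(M_k-M_{k-1})^2 .
$$
The sequence $U$ is a function of the environment alone. Criticality means that it has no drift.

\begin{thrm}\label{T:crit}
Suppose that $f_0^0\ne0$ $Q$-a.s. Suppose also that $(U_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law under $Q$ to a Brownian motion with variance $s^2>0$. Then, under $Q$,
$$
\frac1{\sqrt n}\log\frac{\sigma_n^2}{N_n}\stackrel d\to s|G| .
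$$
For $a>1$ and $n'=\lfloor an\rfloor$, the quantity $(\E R_nR_{n'})^2/(\sigma_n\sigma_{n'})^2$ converges in law to a Bernoulli variable with mean $\frac2\pi\arcsin(a^{-1/2})$.
\end{thrm}

Thus the normalized fluctuations at times $n$ and $an$ are asymptotically either equal up to sign or, given $W$, independent. The environment decides which.

\begin{example}{\rm
In Example \ref{ex:OU}, let the rate on $[2k-2,2k)$ be $\beta_k$, where the $\beta_k$ are i.i.d.\ and non-constant with mean $2$. Observe the process at even times. Then $E_k^0$ is spanned by $x$ and $U_k=2\sum_{j\le k}(\beta_j-2)+O(1)$. So Theorem \ref{T:crit} applies to every $f$ with $\int xf\,d\mu\ne0$.

For two types, the critical case is $2\int\log|\det T_1|\,dQ=3\gamma_1$. Taking the determinant of $u_k$ and the positive vector $\chi_k$ of Lemma \ref{L:mean} gives
$$
U_k=2\sum_{j\le k}\log|\det T_j|-3\log N_k+O(1+\log K_k).
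$$
In an i.i.d.\ environment, $N_k/N_{k-1}$ depends exponentially weakly on the distant past. If $\log K$ and $\log|\det T_1|$ are square integrable, the invariance principle then holds with some $s\ge0$ by \cite[Theorem 21.1]{Bi}.}
\end{example}

\begin{remark}{\rm
The upper bound in (a) is a compactness assumption. It excludes branching Brownian motion on $\mathbb R^d$ and mean kernels with a singular part, so our results do not contain all those of \cite{DH,IKM}. The invariance principle in Theorem \ref{T:crit} is a hypothesis on the environment, which we have verified only in examples.}
\end{remark}

\section{Preliminaries}

Fix a finite-dimensional space $\cV\subset L^2\cap L^4$. Enlarging $b$, we may assume that $\cV$ is contained in the space $\cB$ of functions with
$$
\|g\|:=\mathop{\rm ess\,sup}|g|/b<\infty .
$$
Note that $\|g\|_2\le C\|g\|$ and that $|T_kg|\le m_k\mu(b|g|)\,b$ everywhere. Constants $c,C>0$ do not depend on $k$ or $n$ and may change from line to line.

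\subsection{Estimates on the mean operators}

Let $\pi_k=\E X_k/N_k$, so that $\pi_k(\phi)=1$. For $k\ge1$ we identify $\pi_k$ with its density. Put $\hT_k=(N_{k-1}/N_k)T_k$ and $\hT_{k,n}=(N_k/N_n)T_{k,n}$. Then $\pi_{k-1}(\hT_kg)=\pi_k(g)$. The next lemma adapts the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{L:mean}
There is a strictly positive function $\psi$ such that, for $k\ge1$,
\begin{equation}\label{e:basic}
c\,m_k\le N_k/N_{k-1}\le Cm_k,\qquad \psi\le\pi_k\le Cb .
\end{equation}
There are $r\in(0,1)$ and functions $\chi_k\ge0$ with $\hT_k\chi_k=\chi_{k-1}$, $\pi_k(\chi_k)=1$ and $\|\chi_k\|\le C$, such that
\begin{equation}\label{e:mix}
\|\hT_{k,n}g-\pi_n(g)\chi_k\|\le Cr^{n-k}\|g\|,\qquad 1\le k\le n,\ g\in\cB .
\end{equation}
\end{lemma}

\textbf{Proof:} By (a), $\phi\le Cb$ and $N_k\ge c_0m_kN_{k-1}$. Hence $\pi_k\le c_0^{-1}\pi_{k-1}(b)\,b$. Choose $A$ with $\mu(b^2;b>A\phi)\le c_0/2$. Then $\pi_k(b)\le A+\pi_{k-1}(b)/2$, so $\pi_k(b)$ is bounded. This gives both upper bounds in \eqref{e:basic}. In particular, the kernel of $\hT_k$ lies between $c\,p(x,y)$ and $Cb(x)b(y)$.

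For each $B$ there is a strictly positive function $\psi_B$ such that $0\le u\le Bb$ and $\mu(bu)\ge1/B$ imply
\begin{equation}\label{e:minor}
\int p(x,y)u(y)\mu(dy)\ge\psi_B(x),\qquad \int u(x)p(x,y)\mu(dx)\ge\psi_B(y).
\end{equation}
Indeed, the first integral is at least $\delta\big(B^{-1}-B\mu(b^2;p(x,\cdot)<\delta b)\big)$, which is positive for small $\delta$. The second is treated in the same way. Taking $u=\pi_{k-1}$ gives the lower bound on $\pi_k$ for $k\ge2$. For $k=1$ use $\pi_1\ge c\int p(x,\cdot)\nu(dx)$.

Splitting $E$ according to the size of $b/\psi$, we get, for every $\epsilon>0$,
\begin{equation}\label{e:ehr0}
\mu(b|g|)\le\epsilon\|g\|+C_\epsilon\mu(\psi|g|).
\end{equation}
Write $|g|_k=\pi_k(|g|)$. Then, for some constant $A_1$,
$$
|\hT_kg|_{k-1}\le|g|_k,\qquad \|\hT_kg\|\le\tfrac14\|g\|+A_1|g|_k .
$$
By iteration, $\|\hT_{k,n}g\|\le C\|g\|$.

Now let $k\ge2$ and $\pi_k(g)=0$, with $g\neq0$. Suppose first that $\|g\|\le4A_1|g|_k$. Then \eqref{e:minor} applies to the positive and negative parts of $g/|g|_k$. Their images under $\hT_k$ thus have a fixed positive common lower bound. Hence $|\hT_kg|_{k-1}\le(1-\delta)|g|_k$ for a fixed $\delta>0$. If instead $\|g\|>4A_1|g|_k$, then $\|\hT_kg\|\le\frac12\|g\|$. In both cases $\hT_k$ reduces the norm $|\cdot|_k+\frac\delta{2A_1}\|\cdot\|$ by a fixed factor $r<1$. These norms are uniformly equivalent to $\|\cdot\|$. Therefore
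$$
\|\hT_{k,n}g\|\le Cr^{n-k}\|g\|\qquad\mbox{whenever }\pi_n(g)=0 .
$$
Applied to $\hT_{n,n'}\phi-\phi$, this shows that $\chi_k=\lim_n\hT_{k,n}\phi$ exists. Applied to $g-\pi_n(g)\chi_n$, it gives \eqref{e:mix}. \hfill$\Box$

\subsection{Estimates on the second moment}

For $k\ge1$ and $g\in\cB$ put
$$
D_k[g]=\langle g,X_k\rangle-\langle T_kg,X_{k-1}\rangle,\qquad
\cE_k(g)=\E D_k[g]^2=N_{k-1}\pi_{k-1}(V_kg).
$$
Given the past, $D_k[g]$ is a sum of independent centered terms, one for each particle of generation $k-1$.

\begin{lemma}\label{L:var}
There is a norm $|g|_*=\mu(\psi_1g^2)^{1/2}$, with $0<\psi_1\le b$, such that
\begin{eqnarray}
&&cK_k^{-1}N_k|g|_*^2\le\cE_k(g)\le CK_kN_k\|g\|^2,\qquad V_kg\le CK_km_k\|g\|^2\,b,\label{e:var}\\
&&\|\hT_kg\|\le\epsilon\|g\|+C_\epsilon|g|_*\qquad\mbox{for every }\epsilon>0.\label{e:ehr}
\end{eqnarray}
The martingale $W_k=\langle\chi_k,X_k\rangle/N_k$ converges in $L^2(\P)$ to a limit $W\in\cH$ with mean one. Moreover,
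\begin{equation}\label{e:lln}
\big\|\langle g,X_n\rangle/N_n-\pi_n(g)W\big\|_\P\le\delta_n\|g\|,
\end{equation}
where $\delta_n\to0$. Under {\rm(c2)}, $\delta_n$ decays exponentially.
\end{lemma}

\textbf{Proof:} The upper bounds in \eqref{e:var} follow from (a), (b) and $b\in L^3$. The lower bound follows from (b) and \eqref{e:basic} if we take $\psi_1(y)$ to be the minimum of
$$
b(y),\qquad \int\psi(x)\kappa(x)p(x,y)\mu(dx),\qquad \int\kappa(x)p(x,y)\nu(dx).
$$
For \eqref{e:ehr}, note that
$$
\mu(b|g|)\le\|g\|\mu(b^2;\psi_1<\delta)+\delta^{-1/2}\|b\|_2|g|_* .
$$

By \eqref{e:var}, $\E(W_k-W_{k-1})^2\le CK_k/N_k$, which is summable. For $\tilde g=g-\pi_n(g)\chi_n$ we have
$$
\langle\tilde g,X_n\rangle/N_n=\sum_{k=1}^nD_k[\hT_{k,n}\tilde g]/N_k.
$$
So \eqref{e:mix} gives \eqref{e:lln} with
$$
\delta_n^2=C\sum_{k\le n}r^{2(n-k)}K_k/N_k+C\sum_{k>n}K_k/N_k .\eqno\Box
$$

Call a sequence $g=(g_k)_{k\ge0}\subset\cB$ \emph{admissible} if:
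\begin{itemize}
\item $\|g_k\|$ grows at most exponentially and $\sum_{k\ge1}\cE_k(g_k)<\infty$;
\item $g_0=T_1g_1$, and the \emph{sources} $f_k=g_k-T_{k+1}g_{k+1}$, $k\ge1$, lie in $\cV$ and vanish for large $k$.
\end{itemize}
For such $g$ define
$$
I[g]=\langle g_0,\nu\rangle+\sum_{k\ge1}D_k[g_k]=\sum_{k\ge1}\langle f_k,X_k\rangle+\lim_{k\to\infty}\langle g_k,X_k\rangle .
$$
The terms of the first sum are orthogonal, so $\|I[g]\|_\P^2=\langle g_0,\nu\rangle^2+\sum\cE_k(g_k)$. The space $\cH$ consists of the $I[h]$ with $h$ admissible and without sources. If $Y=\sum\langle f_k,X_k\rangle$ is a finite sum with $f_k\in\cV$ and $H\in\cH$, then $Y-H=I[g]$ for an admissible $g$ with sources $f_k$.

The next lemma says that the second moment of $I[g]$ controls $g$ in the strong norm. This replaces the spectral expansion.

\begin{lemma}\label{L:coer}
Let $g$ be admissible and let $\sigma=\|I[g]\|_\P$. Then, with constants independent of $g$,
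\begin{eqnarray*}
\sum_{k\ge1}N_k(\|g_k\|^2+\|f_k\|^2)&\le&C\sigma^2\qquad\mbox{under {\rm(c1)}},\\
N_k(\|g_k\|^2+\|f_k\|^2)&\le&C_\eta e^{\eta k}\sigma^2\quad\mbox{for all }k\ge1,\ \eta>0,\mbox{ under {\rm(c2)}}.
\end{eqnarray*}
\end{lemma}

\textbf{Proof:} Put $a_k=N_k(\|g_k\|+\|f_k\|)$ and $w_k=N_k|g_k|_*$. By \eqref{e:ehr},
$$
N_k\|T_{k+1}g_{k+1}\|\le\epsilon a_{k+1}+C_\epsilon w_{k+1}.
$$
All norms on $\cV$ are equivalent, so $\|f_k\|\le C|f_k|_*\le C|g_k|_*+C\|T_{k+1}g_{k+1}\|$. After renaming $\epsilon$, we obtain for every $\epsilon>0$
\begin{equation}\label{e:rec}
a_k\le\epsilon a_{k+1}+C_\epsilon(w_k+w_{k+1}).
\end{equation}
By \eqref{e:var}, $w_k^2\le CK_kN_k\cE_k(g_k)$. In particular $w_k\le C\sigma e^{L_1k}$, with $L_1>0$ independent of $g$.

First iterate \eqref{e:rec} with $\epsilon$ so small that $\epsilon^ka_k\to0$ and $\epsilon e^{L_1}<1$. This shows that $a_k=O(e^{L_1k})$. We may therefore iterate again with any fixed $\epsilon<e^{-L_1}$, which gives
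$$
\frac{a_k}{\sqrt{N_k}}\le C_\epsilon\sum_{j\ge0}\epsilon^j\Big(\frac{K_{k+j}N_{k+j}}{N_k}\Big)^{1/2}\cE_{k+j}(g_{k+j})^{1/2}.
$$
Under (c1) the ratio in brackets is at most $C^{j+1}$, and we conclude by Young's inequality. Under (c2) it is at most $C_\eta e^{\eta k+Lj}$. \hfill$\Box$

\begin{lemma}\label{L:dim}
The space $\cH$ is finite-dimensional.
\end{lemma}

\textbf{Proof:} Let $h^1,\dots,h^d$ be linearly independent admissible sequences without sources, and put $v_k^i=N_kh_k^i$. Then $v_{k-1}^i=\hT_kv_k^i$. The proof of Lemma \ref{L:coer} gives $\|v_k^i\|_2=O(e^{L_1k})$.

The kernels of the maps $h\mapsto h_k$ decrease with $k$. So $v_{k_0}^1,\dots,v_{k_0}^d$ are linearly independent in $L^2$ for some $k_0$. The Hilbert--Schmidt norm of $\hT_k$ is bounded by a constant $C_1$. Hence $\hT_k$ multiplies $d$-dimensional volumes by at most $(C_1/\sqrt d)^d$. The volume spanned by the $v_{k_0}^i$ is therefore $O\big((C_1e^{L_1}/\sqrt d)^{dk}\big)$ as $k\to\infty$. Since this volume is positive, $d\le C_1^2e^{2L_1}$. \hfill$\Box$

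\begin{lemma}\label{L:comp}
Let $g^n$ be admissible with $\|I[g^n]\|_\P=1$ and with sources $f_k^n\to0$ for each fixed $k$. Every subsequence has a further subsequence along which $\|g_k^n-h_k\|\to0$ for each $k$, where $h$ is admissible without sources. Along it, $\Pi I[g^n]\to I[h]$. Consequently, $\Pi I[g^n]\to0$ if and only if $\|g_k^n\|\to0$ for each $k$.
\end{lemma}

\textbf{Proof:} By Lemma \ref{L:coer}, $\sup_n\|g_k^n\|$ is finite and grows at most exponentially in $k$. Pass to a subsequence along which $g_k^n\to h_k$ weakly in $L^2$ for each $k$. Since $t_{k+1}(x,\cdot)\in L^2$, we have $T_{k+1}g_{k+1}^n\to T_{k+1}h_{k+1}$ pointwise. By domination this holds in $L^2$ as well. Hence $h_k=T_{k+1}h_{k+1}$ and $g_k^n\to h_k$ in $L^2$. One more application of $T_{k+1}$ gives convergence in $\cB$. By Fatou's lemma, $\sum\cE_k(h_k)\le1$.

Let $I[h']\in\cH$. In the orthogonal expansion of $\E(I[g^n]I[h'])$ each term converges. The terms with $k>l$ add up to at most $(\sum_{k>l}\cE_k(h'_k))^{1/2}$ in absolute value. So $\E(I[g^n]I[h'])\to\E(I[h]I[h'])$. As $\cH$ is finite-dimensional, $\Pi I[g^n]\to I[h]$. Finally, $I[h]=0$ only if $h=0$, by \eqref{e:var}. \hfill$\Box$

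\section{Proofs of the Main Results}

\subsection{Arbitrary environments}

\textbf{Proof of Theorem \ref{T:lin}:}\quad
Write $(Y_n-\Pi Y_n)/s_n=I[g^n]$ with $g^n$ admissible. Since $\Pi I[g^n]=0$, Lemma \ref{L:comp} gives
\begin{equation}\label{e:early}
\|g_k^n\|\to0\quad\mbox{for each fixed }k .
\end{equation}
Hence $\langle g_0^n,\nu\rangle\to0$ and $\sum_k\cE_k(g_k^n)\to1$.

List the particles generation by generation and reveal their offspring one at a time. A particle of generation $k-1$ at $x$ contributes the martingale difference
$$
\Delta=\langle g_k^n,Z\rangle-T_kg_k^n(x)
$$
to $I[g^n]$. The filtration does not depend on $n$. We use the martingale central limit theorem \cite[Theorem 3.2 and Corollary 3.1]{HH}. It states that, for nested filtrations, the conditional Lindeberg condition together with convergence in probability of the sum of conditional variances to $W$ implies stable convergence to $\sqrt WG$. The infinite rows can be truncated, since they converge in $L^2(\P)$. We check the two conditions.

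The sum of conditional variances is $\sum_k\langle V_kg_k^n,X_{k-1}\rangle$. By \eqref{e:var} and \eqref{e:lln}, with $\delta_0=1$,
$$
\E\Big|\sum_k\langle V_kg_k^n,X_{k-1}\rangle-W\sum_k\cE_k(g_k^n)\Big|\le C\sum_k\delta_{k-1}K_kN_k\|g_k^n\|^2 .
$$
Each term on the right tends to zero by \eqref{e:early}. By Lemma \ref{L:coer}, the tail of the series is small uniformly in $n$. Under (c1) this is because $\delta_k\to0$, and under (c2) because $\delta_k$ decays exponentially. So the sum of conditional variances tends to $W$ in $L^1(\P)$.

For the Lindeberg condition, note that $|\Delta|\le\|g_k^n\|B$, where $B=\langle b,Z\rangle+T_kb(x)$. Under (c2),
$$
\E\sum|\Delta|^3\le C\sum_kK_kN_k\|g_k^n\|^3 .
$$
The terms tend to zero and are bounded by $C_\eta K_ke^{3\eta k/2}N_k^{-1/2}$, which is summable for small $\eta$. So the sum tends to zero.

Under (c1), use $\langle b,Z\rangle\le A\,Z(E)+\langle b{\bf 1}_{\{b>A\}},Z\rangle$. The last term has second moment at most $Cb(x)\mu(b^3;b>A)$. Thus, for each $x$, the variables $B^2$ are uniformly integrable in $k$. Also $\E_{k,x}B^2\le Cb(x)$. By dominated convergence,
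$$
\varpi(A):=\int b(x)\sup_k\E_{k,x}[B^2;B>A]\,\mu(dx)\to0\quad\mbox{as }A\to\infty .
$$
We have $\sup_k\|g_k^n\|\to0$, by \eqref{e:early} and the bound $\|g_k^n\|^2\le C/N_k$. So for $\epsilon>0$, by Lemma \ref{L:coer},
$$
\E\sum\Delta^2{\bf 1}_{\{|\Delta|>\epsilon\}}\le C\|g_1^n\|^2+C\sum_{k\ge2}N_k\|g_k^n\|^2\,\varpi(\epsilon/\|g_k^n\|)\to0 .\eqno\Box
$$

\textbf{Proof of Theorem \ref{T:main}:}\quad
Take $\cV=\mathbb Rf$. Finite dimensionality is Lemma \ref{L:dim}. The variable $R_n$ equals $I[g]$ for an admissible $g$ whose only source is $f$ at time $n$. So Lemma \ref{L:coer} gives the lower bounds on $\sigma_n$, and Theorem \ref{T:lin} gives stable convergence. The last assertion follows because $\langle\phi,X_n\rangle/N_n\to W$ by \eqref{e:lln}. \hfill$\Box$

\subsection{Almost sure approximation}

We use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Po} in the following form. Let $S$ be a sum of independent centered vectors in $\mathbb R^d$, and let $\varrho$ be the sum of their third absolute moments. For each $\delta>0$, $S$ can be coupled with a centered Gaussian vector $S'$ having the same covariance so that
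$$
P(|S-S'|>3\delta)\le C(\varrho d\delta^{-3})^{1/2}.
$$

\textbf{Proof of Theorem \ref{T:as}:}\quad
Take $\cV=\mathbb Rf$ and write $R_n/\sigma_n=I[g^n]$, with sources $f_k^n$. We couple each generation with a Gaussian field, after a reduction to finite dimension.

\emph{Reduction.} Let $\alpha>0$ be a small constant. Let $P_k$ be the orthogonal projection of $L^2$ onto the first $\lceil e^{\alpha k}\rceil$ left singular vectors of $T_{k+2}$, or onto its range if this is smaller. The Hilbert--Schmidt bound gives $\|(1-P_k)T_{k+2}\|_{L^2\to L^2}\le CK_{k+2}e^{-\alpha k/2}$. Put
$$
{\cal U}_k=\cV+T_{k+1}\cV+T_{k+1}P_kL^2\subset\cB,\qquad d_k=\dim{\cal U}_k\le Ce^{\alpha k}.
$$
Since $g_k^n=f_k^n+T_{k+1}f_{k+1}^n+T_{k+1}T_{k+2}g_{k+2}^n$, we have
\begin{equation}\label{e:split}
g_k^n=\tilde g_k^n+T_{k+1}v_k^n,\qquad \tilde g_k^n\in{\cal U}_k,\qquad \|v_k^n\|_2\le CK_{k+2}e^{-\alpha k/2}\|g_{k+2}^n\| .
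\end{equation}

\emph{Coupling.} Choose an Auerbach basis $(e_i)$ of ${\cal U}_k$. Thus $\|e_i\|=1$, and the coefficients of any $g\in{\cal U}_k$ are bounded by $\|g\|$. Let $S_k=(D_k[e_i]/\sqrt{N_k})_{i\le d_k}$. Let $\widehat A_k$ be its covariance matrix given the past, and let $A_k=\E\widehat A_k$.

Given the past, $S_k$ is a sum of independent centered vectors. The expected sum of their third absolute moments is at most $Cd_k^{3/2}K_kN_k^{-1/2}$. Apply Yurinskii's coupling conditionally, with $\delta=N_k^{-1/12}$. An optimal coupling for the cost $1\wedge|x-y|$ can be chosen measurably \cite[Corollary 5.22]{Vi}. Using independent extra randomness, we obtain a standard Gaussian vector $\zeta_k$ in $\mathbb R^{d_k}$, independent of the past and of $\zeta_1,\dots,\zeta_{k-1}$, with
$$
\E\big(1\wedge|S_k-\widehat A_k^{1/2}\zeta_k|\big)\le Cd_k^2K_kN_k^{-1/12}.
$$
By \eqref{e:var}, \eqref{e:lln} and polarization, $\E\|\widehat A_k-WA_k\|_{\rm op}\le Cd_k^2K_k\delta_{k-1}$. Recall that $\|A^{1/2}-A'^{1/2}\|_{\rm op}\le\|A-A'\|_{\rm op}^{1/2}$ for nonnegative definite matrices. By the Borel--Cantelli lemma there is $c_1>0$, independent of $\alpha$, such that for $\alpha\le c_1/5$, almost surely for all large $k$,
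\begin{equation}\label{e:couple}
|S_k-\sqrt WA_k^{1/2}\zeta_k|\le2d_k^2e^{-c_1k}.
\end{equation}
Fix $\alpha=c_1/5$. Define $\Gamma_k[e_i]=\sqrt{N_k}(A_k^{1/2}\zeta_k)_i$. Using further independent Gaussian variables, extend $\Gamma_k$ to a centered Gaussian field on $\cB$, linear in $g$, with ${\rm Var}\,\Gamma_k[g]=\cE_k(g)$. The fields $\Gamma_k$ are independent.

\emph{The remainder.} Let $(\varphi_i)$ be an orthonormal basis of $L^2$. Then $|D_k[T_{k+1}v]|\le\|v\|_2\Lambda_k$, where
$$
\Lambda_k^2=\sum_iD_k[T_{k+1}\varphi_i]^2=\int D_k[t_{k+1}(\cdot,y)]^2\mu(dy).
$$
By (a) and \eqref{e:var}, $\E\Lambda_k^2\le CK_kK_{k+1}^2N_k$. The same bound holds for $\sum_i\Gamma_k[T_{k+1}\varphi_i]^2$, which has the same mean. So almost surely both sums are at most $N_ke^{o(k)}$.

Combining this with \eqref{e:split} and \eqref{e:couple}, we find an almost surely finite variable $\Theta$ such that, for all $k$ and $n$,
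$$
\big|D_k[g_k^n]-\sqrt W\,\Gamma_k[g_k^n]\big|\le\Theta e^{-\alpha k/4}\big(\sqrt{N_k}\|g_k^n\|+\sqrt{N_{k+2}}\|g_{k+2}^n\|\big).
$$
By Lemma \ref{L:coer}, the right side is bounded by a summable sequence that does not depend on $n$. By \eqref{e:early}, it tends to zero for each $k$. The theorem follows with $G_n=\sum_{k\ge1}\Gamma_k[g_k^n]$. \hfill$\Box$

\subsection{Continuous time}\label{s:cont}

\textbf{Proof of Corollary \ref{C:cont}:}\quad
Consider one step of length $\tau\in[t_0,2t_0]$, with mean operator $T$, variance operator $V$ and final population $Z$. Let $\Pi_x$ be the law of $\xi$, and let test functions vanish at the cemetery.

By the Feynman--Kac formula, the kernel of $T$ lies between $c\,p_\tau$ and $Cp_\tau$. As recalled in \cite[Section 1.1]{RSZ}, $p_\tau(x,y)^2\le p_{t_0}(x,x)p_{t_0}(y,y)$. By the eigenfunction expansion, $p_\tau(x,y)$ is continuous in $\tau$. So (a) holds with $m_k=1$, with $b(x)=Cp_{t_0}(x,x)^{1/2}$ and with $p=c\min_\tau p_\tau$.

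The many-to-two formula and the Cauchy--Schwarz inequality give $\E\langle g,Z\rangle^2\le CT(g^2)$. The number of particles is dominated by a square integrable variable whose law does not depend on the step. This gives the uniform integrability in (c1). The series in (c1) is comparable to $\int dt/\E\langle\phi,X_t\rangle$.

It remains to bound $V$ from below. Let $\bar g=Tg(x)$. On the event that no branching occurs, $\langle g,Z\rangle=g(\xi_\tau)$. Hence
\begin{equation}\label{e:nobr}
\Pi_x(g(\xi_\tau)-\bar g)^2\le CVg(x).
\end{equation}
Let $F$ be the event that exactly one branching occurs and that it produces $l\ne1$ children. Denote their final positions by $\xi^1,\dots,\xi^l$. On $F$,
$$
(l-1)\bar g=(\langle g,Z\rangle-\bar g)-\sum_{i\le l}(g(\xi^i)-\bar g).
$$
The offspring laws have bounded second moments. So the Markov property of $\xi$ gives
$$
\E\Big[l\sum_{i\le l}(g(\xi^i)-\bar g)^2;F\Big]\le C\,\Pi_x(g(\xi_\tau)-\bar g)^2 .
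$$
With \eqref{e:nobr}, this yields $\bar g^2\P(F)\le CVg(x)$.

At a point $y$, the rate of branching into $l\ne1$ children with $l^2\le C/\beta_0(y)$ is at least $\beta_0(y)/2$, by Markov's inequality. Since the densities of $\xi$ are strictly positive, $\P(F)$ is bounded below by a strictly positive function of $x$ that does not depend on the step. Using \eqref{e:nobr} again, we get $Vg(x)\ge\kappa(x)T(g^2)(x)$ for some $\kappa>0$. This proves (b).

The space $\cH$ and the variable $W$ do not depend on the grid. Every sequence $t_n\to\infty$ has a subsequence contained in one grid with steps in $[t_0,2t_0]$. Now apply Theorem \ref{T:main} along that grid. \hfill$\Box$

\subsection{Stationary random environments}\label{s:re}

We first construct stationary versions of $\pi_k$ and $N_k$. Lemma \ref{L:mean} applies at any starting time and to any initial measure with a finite ratio of the integrals of $b$ and $\phi$. From the second step on, its constants depend only on a bound for this ratio. If $\pi'_n$ comes from a second initial measure, then
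$$
\pi'_n(g)=\frac{\pi'_2(\hT_{2,n}g)}{\pi'_2(\hT_{2,n}\phi)}=\pi_n(g)+O(r^n)\|g\|.
$$
Here we used \eqref{e:mix} and the bound $\pi'_2(\chi_2)\ge c$, which follows from \eqref{e:ehr0}.

Starting from $\phi\mu$ at time $-l$ and letting $l\to\infty$, we obtain a stationary sequence $(\pi_k^*)_{k\in\mathbb Z}$. It satisfies the bounds on $\pi_k$ in \eqref{e:basic}. Define $N_0^*=1$ and $N_k^*/N_{k-1}^*=\pi_{k-1}^*(T_k\phi)$. Then, for $k\ge1$,
\begin{equation}\label{e:star}
|\pi_k(g)-\pi_k^*(g)|\le Cr^k\|g\|,\qquad N_k/N_k^*=\ell\,(1+O(r^k)),\qquad N_k\asymp N_k^*,
\end{equation}
for some $\ell=\ell(\omega)>0$. Lemma \ref{L:mean} also gives $\|T_{0,n}\|_{L^2\to L^2}\asymp N_n$. By the ergodic theorem, $\log N_k^*=\gamma_1k+o(|k|)$ as $k\to\pm\infty$.

We apply the semi-invertible multiplicative ergodic theorem \cite{GQ} to the compact operators $T_{-j,0}$ over the base map $\vartheta^{-1}$. It gives a measurable splitting $L^2=E_n^+\oplus E_n^0\oplus E_n^-$ depending on $\vartheta^n\omega$, with the following properties.
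\begin{itemize}
\item $E_n^+$ and $E_n^0$ are the finite-dimensional sums of the Oseledets spaces with exponents greater than, and equal to, $\gamma_1/2$. The operator $T_n$ maps them bijectively onto $E_{n-1}^+$ and $E_{n-1}^0$.
\item $E_n^-$ is closed, $T_nE_n^-\subset E_{n-1}^-$, and the exponents on $E_n^-$ are bounded by a number less than $\gamma_1/2$.
\end{itemize}
On each finite-dimensional Oseledets space, $\log|\det T_n|$ is integrable, because its positive part is integrable and its mean is finite. So the classical two-sided theorem applies to the inverses as well. Consequently there is $\eta>0$ such that, almost surely as $j\to\infty$, in $L^2$ operator norms,
\begin{equation}\label{e:met}
N_{-j}^*\big\|T_{-j,0}|_{E_0^-}\big\|^2=O(e^{-2\eta j}),\qquad N_j^*\big\|T_{0,j}^{-1}|_{E_0^+}\big\|^2=O(e^{-2\eta j}).
\end{equation}
For nonzero $v\in E_0^0$, both $N_{-j}^*\|T_{-j,0}v\|_2^2$ and $N_j^*\|T_{0,j}^{-1}v\|_2^2$ are $e^{o(j)}$.

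The next lemma shows that critical directions never produce convergent martingales. In dimension one it is close to Atkinson's recurrence theorem \cite{Atk}.

\begin{lemma}\label{L:rec}
For $Q$-a.e.\ $\omega$ and every nonzero $v\in E_0^0$,
$$
\sum_{j\ge0}K_j^{-1}N_j^*|T_{0,j}^{-1}v|_*^2=\infty,\qquad \sum_{j\ge0}K_{-j}^{-1}N_{-j}^*|T_{-j,0}v|_*^2=\infty .
$$
\end{lemma}

\textbf{Proof:} We treat the first series; the second is handled in the same way with $\vartheta^{-1}$. Denote the sum by $q_\omega(v)$, and let $F_\omega\subset E_0^0$ be the subspace on which it is finite. Let $\lambda(\omega)\in(0,1]$ be the minimum of $K_0^{-1}|v|_*^2/q_\omega(v)$ over nonzero $v\in F_\omega$, with $\lambda=1$ if $F_\omega=\{0\}$. It is positive because $F_\omega$ is finite-dimensional.

For $v\in F_\omega$, the vector $v'=\sqrt{N_1^*}\,T_{0,1}^{-1}v$ lies in $F_{\vartheta\omega}$, and
$$
q_{\vartheta\omega}(v')=q_\omega(v)-K_0^{-1}|v|_*^2\le(1-\lambda(\omega))\,q_\omega(v).
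$$
By iteration and the ergodic theorem, the terms of the series decay exponentially for $v\in F_\omega$. Along a sequence of recurrence times $j$, the norms $K_j^{-1/2}|\cdot|_*$ and $\|\cdot\|_2$ are uniformly equivalent on $E_j^0$. For $v\ne0$ this contradicts $N_j^*\|T_{0,j}^{-1}v\|_2^2=e^{o(j)}$. \hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{T:re}:}\quad
\emph{The space $\cH$.} We have $\log K_k=o(|k|)$ and $\|T_kg\|\le CK_k\|g\|_2$. So by \eqref{e:var} and \eqref{e:met}, every harmonic sequence in $E^+$ is admissible.

Conversely, let $h$ be admissible without sources, and write $h_k=h_k^++h_k^0+h_k^-$. By Lemma \ref{L:coer}, $N_k\|h_k\|_2^2\le e^{o(k)}$. By \eqref{e:met} there is a finite random variable $Z_0$, which includes the norm of the projection onto $E_0^-$, such that
$$
N_j^*\|h_j^-\|_2^2\le Z_0(\vartheta^k\omega)\,e^{-2\eta(k-j)}N_k^*\|h_k\|_2^2,\qquad j\le k .
$$
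Let $k\to\infty$ along a sequence on which $Z_0(\vartheta^k\omega)$ is bounded. This gives $h^-=0$. Hence $h^0=h-h^+$ is admissible. By \eqref{e:var} and Lemma \ref{L:rec}, $h^0=0$. This identifies $\cH$ and its dimension.

\emph{The centering.} For $k\in\mathbb Z$ put
$$
\bar g_k^n=T_{k,n}f_n^-\quad(k\le n),\qquad \bar g_k^n=-T_{n,k}^{-1}f_n^+\quad(k>n).
$$
By \eqref{e:met},
$$
\Xi_n=\sum_{k\in\mathbb Z}e^{\eta|k-n|}K_k\frac{N_k^*}{N_n^*}\|\bar g_k^n\|^2
$$
is a stationary sequence of finite random variables. Let $R_n'=\langle f,X_n\rangle-C_n$. Then $R'_n=I[g^n]$, where $g_k^n=\bar g_k^n+{\bf 1}_{\{k\le n\}}T_{k,n}f_n^0$. Equivalently,
\begin{equation}\label{e:dec}
R_n'=\langle f_n^0,X_n\rangle+\bar R_n,\qquad \bar R_n=\langle\bar g_0^n,\nu\rangle+\sum_{k\ge1}D_k[\bar g_k^n],\qquad \|\bar R_n\|_\P^2\le C\,\Xi_nN_n .
\end{equation}

Every subsequence has a further subsequence along which, $Q$-a.s., $\Xi_n\le e^{\eta n/2}$ eventually. Also $\|R_n'\|_\P^2\ge\sigma_n^2\ge N_ne^{-o(n)}$. Along such a subsequence, $\bar g_k^n/\|R_n'\|_\P\to0$ for each fixed $k$. So every limit point $h$ of $g^n/\|R_n'\|_\P$ in Lemma \ref{L:comp} has $h_k\in E_k^0$. By the first part of the proof, $h=0$. Thus $\|\Pi R_n'\|_\P/\|R_n'\|_\P\to0$ in $Q$-probability. Since $\Pi R_n'=\Pi\langle f,X_n\rangle-C_n$, this proves the first assertion of (1). It also shows that $\sigma_n/\|R_n'\|_\P\to1$.

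\emph{The variance.} Define
\begin{equation}\label{e:Sigma}
\Sigma^2=\sum_{k\in\mathbb Z}N_{k-1}^*\pi_{k-1}^*(V_k\bar g_k^0)\le C\,\Xi_0 .
\end{equation}
Compare the series for $\|\bar R_n\|_\P^2/N_n$ and for $\Sigma^2\circ\vartheta^n$. In both, the terms with $k\le n/2$ add up to at most $Ce^{-\eta n/2}\Xi_n$. By \eqref{e:star} and \eqref{e:var}, the remaining terms differ in total by at most $Cr^{n/2}\Xi_n$. Hence $\|\bar R_n\|_\P^2/N_n-\Sigma^2\circ\vartheta^n\to0$ in probability. If $\Sigma=0$, then all the $\bar g_k^0$ vanish, and so $f-f_0^0=\bar g_0^0-T_1\bar g_1^0=0$. This proves (2).

By \eqref{e:var} and \eqref{e:star},
$$
\frac{\|\langle f_n^0,X_n\rangle\|_\P^2}{N_n}\ge c\sum_{k=1}^nK_k^{-1}\frac{N_k^*}{N_n^*}|T_{k,n}f_n^0|_*^2 .
$$
By stationarity, the sum has the law of the first $n$ terms of the second series in Lemma \ref{L:rec}, with $v=f_0^0$. This series diverges on $\{f_0^0\ne0\}$. With \eqref{e:dec} we get (3). In the same way, the upper bound in \eqref{e:var} shows that the left side is at most $e^{o(n)}$ in probability. Together with the lower bound in Theorem \ref{T:main}, this completes the proof of (1). \hfill$\Box$

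\subsection{The critical case in a random environment}

\textbf{Proof of Theorem \ref{T:crit}:}\quad
We have $\langle f_n^0,X_n\rangle=\pm\|f_n^0\|_2M_n/\|u_n\|_2$. By \eqref{e:dec} and Theorem \ref{T:re}, in $Q$-probability,
\begin{equation}\label{e:crit}
\frac{\sigma_n\|u_n\|_2}{\|f_n^0\|_2\|M_n\|_\P}\to1,\qquad \Big\|\frac{R_n}{\sigma_n}\mp\frac{M_n}{\|M_n\|_\P}\Big\|_\P\to0 .
\end{equation}
The sequence $\|f_n^0\|_2$ is positive and stationary. By \eqref{e:var}, the ratio $e^{-U_n}/(N_n\|u_n\|_2^2)$ lies between two positive finite stationary sequences. Moreover,
$$
\|M_n\|_\P^2=M_0^2+\sum_{k=1}^ne^{-U_k}.
$$
Therefore
$$
\log(\sigma_n^2/N_n)=U_n-\min_{0\le k\le n}U_k+O(\log n)
$$
in $Q$-probability. For a standard Brownian motion $B$, the variable $B_1-\min_{[0,1]}B$ has the law of $|G|$. This gives the first assertion.

Since $M$ is a martingale, \eqref{e:crit} shows that, in $Q$-probability,
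$$
\frac{(\E R_nR_{n'})^2}{\sigma_n^2\sigma_{n'}^2}-\frac{M_0^2+\sum_{k\le n}e^{-U_k}}{M_0^2+\sum_{k\le n'}e^{-U_k}}\to0 .
$$
By the invariance principle, the minima of $U$ over $[0,n]$ and over $(n,n']$ differ by more than $n^{1/4}$ with probability tending to one. On this event the last ratio tends to $1$ if the first minimum is the smaller one, and to $0$ otherwise. The probability of the first alternative converges to the probability that the minimum of $B$ over $[0,a]$ is attained in $[0,1]$. By L\'evy's arcsine law, this is $\frac2\pi\arcsin(a^{-1/2})$. \hfill$\Box$

\end{document}
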